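\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dA}{\delta_{1/m^2}^{(A_1)}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}

\begin{document}

\begin{center}
{\large\bf Optimal bounds on the $1/m_Q^2$ corrections from the Lagrangian
form factors at arbitrary recoil in Heavy Quark Effective Theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1truecm

\begin{abstract}
Jugeau, Le Yaouanc, Oliver and Raynal bounded the correction $-\dA$ to
$h_{A_1}(1)$ from below, using the behaviour at $w=1$ of the Isgur-Wise
function $\xi(w)$ and of the Lagrangian form factors $\chi_i(w)$ $(i=1,2,3)$.
We determine the best bound that the underlying sum rules allow. The sums over
the $\frac12^-$ and $\frac32^-$ towers are computed in terms of $\xi(w)$ at two
arbitrary recoils, and diagonalized. This gives a necessary and sufficient
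condition on the $\chi_i(w)$, and the exact minimum of $-\dA$ for given $\xi$
and $\chi_i$. The minimum is a series of non-negative terms, of which the
earlier bound retains the first one in each tower. The same is done for
$h_+(1)$ and $h_1(1)$. We also find a bound in which $\xi$ enters only through
its slope $\rho^2$. It shows that at every $w>1$ the $\chi_i(w)$ are at most of
order $(\rho^2-\frac34)^{1/2}$, an exponent that the sum rules cannot improve,
and that all three vanish identically for $\rho^2=\frac34$. Hard radiative
corrections are neglected.
\end{abstract}

\vskip 1truecm
\newpage

\section{Introduction.}

The non-forward amplitude of Uraltsev \cite{U1},
\begin{equation}
T_{fi}(q)=i\int d^4x\;e^{-iq\cdot x}\,
\langle B(v_f)|T[J_f(0)J_i(x)]|B(v_i)\rangle ,\qquad v_i\neq v_f ,
\end{equation}
ties the elastic Isgur-Wise (IW) function $\xi(w)$ to the transitions to
excited states. The resulting sum rules (SR) constrain the slope
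$\rho^2=-\xi'(1)$, the curvature $\sigma^2=\xi''(1)$ and the higher derivatives
\cite{U1,LOR1}.

Jugeau, Le Yaouanc, Oliver and Raynal \cite{JLOR} carried this method over to
the $1/m_Q$ form factors $\chi_i(w)$ generated by the kinetic and magnetic
terms of the Lagrangian of Heavy Quark Effective Theory (HQET). With
$\ep_Q=1/2m_Q$, define
\begin{align}
M(w)&=\tfrac43(w-1)\chi_2(w)-4\chi_3(w),\label{M}\\
X(w)&=2(\ep_c-\ep_b)\chi_1(w)+(\ep_c+3\ep_b)M(w),\qquad
Y(w)=-\sqrt{\tfrac{32}{3}}\;\ep_c\,\chi_2(w),\label{XY}\\
\delta_0&=\frac{\mu_G^2}{6m_c^2}+\frac{\mu_\pi^2-\mu_G^2}{8}
\left(\frac1{m_c^2}+\frac1{m_b^2}+\frac2{3m_cm_b}\right).
\end{align}
Their main result, on the $1/m_Q^2$ correction to the $B\to D^*$ form factor
$h_{A_1}(1)$, then reads
\begin{equation}\label{old}
-\dA\geq\delta_0+\frac{3\,[X'(1)]^2}{2\,[5\sigma^2-4\rho^2-3(\rho^2)^2]}
+\frac{5\,[Y(1)]^2}{2\,(4\sigma^2-5\rho^2)} .
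\end{equation}
They also showed that $\chi_1'(1)$, $\chi_2(1)$ and $\chi_3'(1)$ vanish for
$\rho^2\to\frac34$, $\sigma^2\to\frac{15}{16}$. An inequality for $w\neq1$
appears in \cite{JLOR} as well, but its denominators are sums over inelastic IW
functions that were evaluated only at $w=1$.

The same authors later proved that $\rho^2=\frac34$ forces
$\xi(w)=[2/(w+1)]^{3/2}$, and noted that they had no corresponding result on
the $\chi_i(w)$ for all $w$ \cite{BPS}. Le Yaouanc, Oliver and Raynal then
described all admissible $\xi(w)$ through the unitary representations of the
Lorentz group \cite{LOR2}, at leading order in $1/m_Q$. Their integral formula
is an essential input here. In another direction, Gambino, Mannel and Uraltsev
\cite{GMU} refined the Operator Product Expansion (OPE) at zero recoil. They
estimated the inelastic contribution from the hyperfine splittings and an
average excitation energy, an input independent of the one used below.

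In this paper we find the smallest value of $-\dA$ compatible with the SR when
$\xi(w)$ and $\chi_i(w)$ are given. The answer is eq.~(\ref{main}). It is
strictly larger than (\ref{old}) unless $X(w)$ and $Y(w)$ have one particular
shape each, and the ratio of the two bounds can be arbitrarily large.

The plan is the following. Section 2 states the known SR that we assume. In
Section 3 we sum the $\frac12^-$ and $\frac32^-$ towers at arbitrary recoil,
and in Section 4 we deduce an integral representation of the $\chi_i(w)$.
Section 5 contains the optimal bound on $-\dA$, and Section 6 its analogues for
$h_+(1)$ and $h_1(1)$. In Section 7 we eliminate the curvature and study the
limit $\rho^2\to\frac34$. Section 8 discusses the use of the results for
$|V_{cb}|$ and Section 9 concludes. Appendices A and B prove the required
properties of special functions. Appendix C solves the case of the dipole IW
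function.

\section{The sum rules used as input.}

As in \cite{JLOR,LOR2}, we neglect hard gluon corrections, take the sums over
intermediate states to be convergent, and choose phases so that all amplitudes
are real. A sum over $n$ includes the continuum. We abbreviate the
$\frac12^-\to\frac32^-$ IW functions $\tau_{3/2}^{(2)(n)}(w)$ to
$\tau^{(n)}(w)$, and we write $\av{\,\cdot\,}=\frac12\int_{-1}^1dx\,(\cdot)$.
Four published results will be used.

(1) {\it The Lagrangian SR} (Section 3 of \cite{JLOR}). Let
\begin{equation}
k_n=\frac1{\Delta E^{(n)}_{1/2}}\,
\frac{\langle D^{*(n)}(v,\varepsilon)|O^{(c)}_{kin,v}(0)|D^*(v,\varepsilon)\rangle}
{\sqrt{4m_{D^{*(n)}}m_{D^*}}}\qquad(n\neq0).
\end{equation}
Let $g_n$ be the same quantity for $O_{mag}$, and $t_n$ the same quantity for
$O_{mag}$ and a $(\frac32^-,1^-)$ final state. Set $k_0=g_0=0$. With the
$\chi_i$ normalized as by Luke \cite{Luke},
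\begin{equation}\label{LSR}
2\chi_1=\sum_nk_n\,\xi^{(n)},\qquad M=\sum_ng_n\,\xi^{(n)},\qquad
-\sqrt{\tfrac{32}3}\,\chi_2=\sum_nt_n\,\tau^{(n)}
\end{equation}
for all $w$, where $\xi^{(0)}=\xi$ and $\xi^{(n)}(1)=\delta_{n,0}$.

(2) {\it The OPE at zero recoil} \cite{BSUV,LLSW}, in the form of Section 4 of
\cite{JLOR}:
\begin{equation}\label{ZR}
-\dA=\delta_0+\frac12\sum_na_n^2+\frac12\sum_nb_n^2,
\end{equation}
where $a_n=(\ep_c-\ep_b)k_n+(\ep_c+3\ep_b)g_n$ and $b_n=\ep_ct_n$. This
correction is finite for all mass ratios exactly when the sequences $k,g,t$ are
square summable. From (\ref{XY}) and (\ref{LSR}),
\begin{equation}\label{XYSR}
X(w)=\sum_na_n\,\xi^{(n)}(w),\qquad Y(w)=\sum_nb_n\,\tau^{(n)}(w).
\end{equation}

(3) {\it The vector and axial SR of the heavy quark limit} (eqs.~(15) and (17)
of the second paper in \cite{LOR1}). For two recoils $w,w'$ put
\begin{gather}
p=(w+1)(w'+1),\qquad q=(w-1)(w'-1),\qquad s=\sqrt{pq},\qquad y=\sqrt{q/p},
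\nonumber\\
W=v_i\cdot v_f=ww'-sx\qquad(-1\leq x\leq1).
\end{gather}
Call $A_\ell$ and $B_\ell$ the sums
$\sum_n\tau_j^{(\ell)(n)}(w)\,\tau_j^{(\ell)(n)}(w')$ for $j=\ell+\frac12$ and
$j=\ell-\frac12$ respectively. In terms of the Legendre polynomials $P_\ell(x)$
and of $C_\ell=2^\ell(\ell!)^2/(2\ell)!$, the two SR are
\begin{align}
p\sum_{\ell\geq0}C_{\ell+1}s^\ell P_\ell\,A_\ell
+\sum_{\ell\geq1}C_\ell s^\ell P_\ell\,B_\ell&=(p-sx)\,\xi(W),\label{VSR}\\
\sum_{\ell\geq0}C_{\ell+1}s^{\ell+1}P_{\ell+1}\,A_\ell
+q\sum_{\ell\geq1}C_\ell s^{\ell-1}P_{\ell-1}\,B_\ell&=(sx-q)\,\xi(W).\label{ASR}
\end{align}

(4) {\it The integral formula for the IW function} (eqs.~(49)-(52) of the
second paper in \cite{LOR2}). We shall use throughout
\begin{equation}
w=\cosh\theta,\qquad S=\sinh\frac\theta2=\sqrt{\frac{w-1}2},\qquad
C=\cosh\frac\theta2=\sqrt{\frac{w+1}2}.
\end{equation}
There is a probability measure $\nu$ on $\la\geq0$ such that
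\begin{equation}\label{rep}
\xi(w)=\int\xi_\la(w)\,d\nu(\la),\qquad
\xi_\la(w)=\frac{S\cos\la\theta+2\la C\sin\la\theta}{(4\la^2+1)\,SC^3}.
\end{equation}
Here $\la$ labels the principal series of the Lorentz group, and every such
measure is admissible. One has $\xi_0(w)=[2/(w+1)]^{3/2}$ and
$\int\la^2d\nu=3(\rho^2-\frac34)$.

\section{New sum rules for the $\frac12^-$ and $\frac32^-$ towers at arbitrary
recoil.}

In view of (\ref{XYSR}), the quantities to be computed are
\begin{equation}
K_{1/2}(w,w')=\sum_{n\neq0}\xi^{(n)}(w)\xi^{(n)}(w'),\qquad
K_{3/2}(w,w')=\sum_n\tau^{(n)}(w)\tau^{(n)}(w'),
\end{equation}
that is, $A_0-\xi(w)\xi(w')$ and $B_2$. We isolate them by projecting
(\ref{VSR}) and (\ref{ASR}) on Legendre polynomials. This can be done term by
term. Indeed, for $w=w'$ and $x=1$ both series converge and have non-negative
terms, so that Schwarz inequality and $|P_\ell|\leq1$ give uniform convergence
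in $x$ for any $w,w'>1$.

The $P_0$ component of (\ref{VSR}) and the $P_1$ component of (\ref{ASR}) are
\begin{equation}
pA_0=\av{(p-sx)\,\xi(W)},\qquad
sA_0+\tfrac23\,qsB_2=3\av{x(sx-q)\,\xi(W)}.
\end{equation}
Since $s/p=q/s=y$, it follows that
\begin{align}
K_{1/2}(w,w')&=\av{(1-yx)\,\xi(W)}-\xi(w)\xi(w'),\label{K1}\\
K_{3/2}(w,w')&=\frac3q\av{[P_2(x)-yx]\,\xi(W)}.\label{K3}
\end{align}
For $w=w'$ these are the denominators that were left unevaluated in
\cite{JLOR}.

We now diagonalize the two kernels. With $F={}_2F_1$, define
\begin{equation}\label{taula}
\tau_\la=N_\la\,\eta_\la,\qquad
N_\la=\sqrt{\tfrac4{75}\,\la^2(\la^2+\tfrac94)},\qquad
\eta_\la(w)=F\left(\tfrac52+i\la,\tfrac52-i\la;\tfrac72;\tfrac{1-w}2\right).
\end{equation}
In Appendix A we prove the product formulas
\begin{equation}\label{prod}
\begin{split}
\av{(1-yx)\,\xi_\la(W)}&=\xi_\la(w)\,\xi_\la(w'),\\
\frac3q\av{[P_2(x)-yx]\,\xi_\la(W)}&=\tau_\la(w)\,\tau_\la(w').
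\end{split}
\end{equation}
Since $|\xi_\la|\leq1$ (Appendix B), they can be integrated over $\nu$, giving
\begin{align}
\sum_{n\geq0}\xi^{(n)}(w)\xi^{(n)}(w')&=\int\xi_\la(w)\xi_\la(w')\,d\nu(\la),
\label{D1}\\
\sum_{n}\tau^{(n)}(w)\tau^{(n)}(w')&=\int\tau_\la(w)\tau_\la(w')\,d\nu(\la).
\label{D3}
\end{align}
Thus the measure that describes the elastic function also describes both
towers.

\section{Integral representation of the Lagrangian form factors.}

Consider the square summable sequences $\Xi(w)=(\xi^{(n)}(w))_{n\geq0}$. Let
${\cal H}$ be their closed linear span, and $\Pi$ the orthogonal projector on
${\cal H}$. By (\ref{D1}), the $\Xi(w)$ have the same scalar products as the
functions $\la\mapsto\xi_\la(w)$ in $L^2(\nu)$. These functions are complete in
$L^2(\nu)$ (Appendix B). Hence the correspondence $\Xi(w)\mapsto\xi_\la(w)$
extends to a unitary map $U$ from ${\cal H}$ onto $L^2(\nu)$.

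From (\ref{XYSR}) we have $X(w)=(a,\Xi(w))=(\Pi a,\Xi(w))$. Setting $f=U\Pi a$,
we obtain
\begin{equation}\label{Xrep}
X(w)=\int f(\la)\,\xi_\la(w)\,d\nu,\qquad\int f\,d\nu=0,\qquad
\|X\|_{1/2}^2\equiv\int f^2\,d\nu=\|\Pi a\|^2 .
\end{equation}
The second condition is Luke theorem, $X(1)=0$.

The functions $\la\mapsto\tau_\la(w)$, $w>1$, are complete among the elements
of $L^2(\nu)$ that vanish at $\la=0$ (Appendix B). The same argument, applied
to (\ref{D3}) with the corresponding projector $\Pi'$, gives
\begin{equation}\label{Yrep}
Y(w)=\int h(\la)\,\tau_\la(w)\,d\nu,\qquad h(0)=0,\qquad
\|Y\|_{3/2}^2\equiv\int h^2\,d\nu=\|\Pi'b\|^2 .
\end{equation}

Two properties of these formulas will be needed.

(i) {\it The norms depend only on elastic form factors.} For any function
$Z(w)$ let $\widehat Z(\theta)=\frac2C\frac{d}{d\theta}[SC^3Z]$. Let also
\begin{equation}
R(w)=\frac5{2\sqrt3}\int_w^\infty\left[Y(w')+\tfrac25(w'-1)\,Y'(w')\right]dw' .
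\end{equation}
As shown in Appendix B,
\begin{equation}\label{inv}
\widehat\xi=\int\cos\la\theta\;d\nu,\qquad
\widehat X=\int f\cos\la\theta\;d\nu,\qquad
\widehat R=\int\frac{\la\,h}{\sqrt{\la^2+9/4}}\,\cos\la\theta\;d\nu .
\end{equation}
The first relation amounts to the inversion formula of \cite{LOR2}. Therefore
$\nu$, $f$ and $h$ follow from $\xi$ and the $\chi_i$ by Fourier inversion,
without any knowledge of the excited states.

(ii) {\it The representation is necessary and sufficient.} The argument applies
separately to each SR in (\ref{LSR}). Hence $\chi_1$ and $M$ have the form
(\ref{Xrep}), and $\chi_2$ has the form (\ref{Yrep}). Conversely, let
$f\in L^2(\nu)$ have zero mean. Then $U^{-1}f$ is square summable and reproduces
$\int f\xi_\la\,d\nu$ when summed against the $\xi^{(n)}$. Its $n=0$ component
is $(U^{-1}f,\Xi(1))=\int f\,d\nu=0$. The same construction works for $h$. Thus
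any three functions of these forms satisfy (\ref{LSR}) with square summable
$k,g,t$.

\section{The optimal lower bound on the correction $-\dA$.}

A projector does not increase the norm. From (\ref{ZR}), (\ref{Xrep}) and
(\ref{Yrep}) we therefore obtain our main result,
\begin{equation}\label{main}
\boxed{\;-\dA\;\geq\;\delta_0+\tfrac12\|X\|_{1/2}^2+\tfrac12\|Y\|_{3/2}^2
\;=\;\delta_0+\frac12\int\left(f^2+h^2\right)d\nu\;}
\end{equation}

{\it No stronger bound in terms of $\xi$, $\chi_i$, $\mu_\pi^2$ and $\mu_G^2$
follows from the SR of Section 2.} To see this, keep all the leading IW
functions and level spacings, and replace $k,g,t$ by $\Pi k,\Pi g,\Pi't$. The
conditions $k_0=g_0=0$ are preserved, because $\Xi(1)\in{\cal H}$. Every SR
that involves only leading IW functions and level spacings is untouched. The
$\chi_i(w)$ given by (\ref{LSR}) do not change. But (\ref{main}) has become an
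equality, for all values of $m_b$ and $m_c$ at once.

The bound can be used when the $\chi_i$ are known only at a few recoils $w_i$.
The functions $\xi_\la(w_i)-\xi(w_i)$ have Gram matrix $K_{1/2}(w_i,w_j)$, and
their scalar products with $f$ are $X(w_i)$. Projecting $f$ on their span, and
likewise $h$ on the span of the $\tau_\la(w_i)$, we get
\begin{equation}\label{points}
-\dA\geq\delta_0+\frac12\sum_{i,j}X(w_i)\,(K_{1/2}^{-1})_{ij}\,X(w_j)
+\frac12\sum_{i,j}Y(w_i)\,(K_{3/2}^{-1})_{ij}\,Y(w_j).
\end{equation}
The matrices are given by (\ref{K1}) and (\ref{K3}), and a singular matrix is
inverted on its range. By completeness, the supremum of the r.h.s. over all
finite sets of points is (\ref{main}).

To compare with (\ref{old}) we use derivatives at zero recoil instead. For the
rest of this Section we assume that $\xi$ is analytic at $w=1$. Then
$\widehat\xi$ is an analytic characteristic function, so that
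$\int e^{\kappa\la}d\nu<\infty$ for some $\kappa>0$, and the polynomials in
$\la^2$ are dense in $L^2(\nu)$ and in $L^2(N_\la^2\,\nu)$ \cite{moments}. The
integral forms of Appendix B bound $\xi_\la$ and $\tau_\la$ by a constant times
$e^{\kappa\la/4}$ for complex $w$ close to 1. We may therefore differentiate
under the integrals, with
\begin{equation}\label{der}
\begin{split}
(-1)^m\,\partial_w^m\xi_\la(1)&=\prod_{j=1}^m\frac{\la^2+(j+\frac12)^2}{2j+1},\\
(-1)^m\,\partial_w^m\tau_\la(1)&=N_\la\prod_{j=1}^m\frac{\la^2+(j+\frac32)^2}{2j+5}.
\end{split}
\end{equation}
These products span all polynomials in $\la^2$. Orthogonalizing them and using
Parseval identity, we see that {\it each norm in (\ref{main}) is the sum of a
series of non-negative terms, every term involving finitely many derivatives at
$w=1$}.

Let us write the first two terms. Denote $r_m=(-1)^m\partial_w^m\xi(1)$, so
that $r_1=\rho^2$ and $r_2=\sigma^2$. Let $H_{ij}$ and $G_{ij}$ be the
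derivatives $\partial_w^i\partial_{w'}^j$ of $K_{1/2}$ and $K_{3/2}$ at
$w=w'=1$. Expanding products of the expressions (\ref{der}) on the polynomials
of its first line, one finds
\begin{equation}
\begin{aligned}
H_{11}&=\tfrac53r_2-\tfrac43r_1-r_1^2, &\qquad G_{00}&=\tfrac45r_2-r_1,\\
H_{12}&=-\tfrac73r_3+\tfrac{10}3r_2+r_1r_2, & G_{01}&=-\tfrac45r_3+\tfrac75r_2,\\
H_{22}&=\tfrac{21}5r_4-\tfrac{56}5r_3+4r_2-r_2^2, &
G_{11}&=\tfrac{36}{35}r_4-3r_3+\tfrac65r_2 .
\end{aligned}
\end{equation}
The first line reproduces the curvature SR of \cite{LOR1}. The bound becomes
\begin{equation}\label{second}
\begin{split}
-\dA\geq{}&\delta_0+\frac{[X'(1)]^2}{2H_{11}}+\frac{[Y(1)]^2}{2G_{00}}\\
&+\frac{[H_{11}X''(1)-H_{12}X'(1)]^2}{2H_{11}(H_{11}H_{22}-H_{12}^2)}
+\frac{[G_{00}Y'(1)-G_{01}Y(1)]^2}{2G_{00}(G_{00}G_{11}-G_{01}^2)}+\cdots
\end{split}
\end{equation}
If a denominator vanishes, its numerator must vanish too and the term is
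absent.

The first line of (\ref{second}) is exactly (\ref{old}). It exhausts
(\ref{main}) only if $f\propto\la^2-\int\la^2d\nu$ and $h\propto N_\la$. By
(\ref{ode}) and (\ref{Dxi}), this means that for all $w$
\begin{equation}
X\propto(w^2-1)\,\xi''+(4w-1)\,\xi'+3\rho^2\xi,\qquad
\chi_2\propto2(w+1)\,\xi''+5\,\xi' .
\end{equation}
For any other shape, (\ref{main}) is strictly stronger than (\ref{old}).

\section{Optimal bounds on the corrections to $h_+(1)$ and $h_1(1)$.}

In the notation of Falk and Neubert \cite{FN}, the corrections to $h_+(1)$ and
$h_1(1)$ are $(\ep_c-\ep_b)^2\ell_1(1)$ and $(\ep_c-\ep_b)^2\ell_2(1)$. As
observed in \cite{JLOR}, $\dA$ reduces to $\ep_b^2\ell_1(1)$ for $\ep_c=0$ and
to $\ep_c^2\ell_2(1)$ for $\ep_b=0$. Hence (\ref{main}) gives
\begin{align}
-\ell_1(1)&\geq\frac{\mu_\pi^2-\mu_G^2}2+\frac12\|2\chi_1-3M\|_{1/2}^2,
\label{l1}\\
-\ell_2(1)&\geq\frac{3\mu_\pi^2+\mu_G^2}6+\frac12\|2\chi_1+M\|_{1/2}^2
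+\frac{16}3\|\chi_2\|_{3/2}^2 .
\end{align}
The construction of Section 5 saturates these two bounds together with
(\ref{main}).

In fits to data $\chi_1$ is absorbed into $\xi$ \cite{fits}, so a bound free of
$\chi_1$ is useful. Define the inelastic probabilities
\begin{equation}
\begin{split}
I_A&=-2\dA-2\delta_0=\|a\|^2+\|b\|^2,\\
I_+&=(\ep_c-\ep_b)^2\left[-2\ell_1(1)-\mu_\pi^2+\mu_G^2\right]
=(\ep_c-\ep_b)^2\|k-3g\|^2 .
\end{split}
\end{equation}
Since $a-(\ep_c-\ep_b)(k-3g)=4\ep_cg$ and $b=\ep_ct$, the triangle inequality
yields
\begin{equation}\label{tri}
\sqrt{I_A}+\sqrt{I_+}\;\geq\;
4\ep_c\left[\|M\|_{1/2}^2+\tfrac23\|\chi_2\|_{3/2}^2\right]^{1/2}.
\end{equation}

\section{A bound without the curvature and the limit $\rho^2\to\frac34$.}

The kernels (\ref{K1}), (\ref{K3}) at $w=w'$ involve $\xi$ up to the recoil
$2w^2-1$. We now give a weaker bound that needs much less information. In
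Appendix B we prove that
\begin{equation}\label{bessel}
[\xi_\la(w)]^2+\tfrac53(w-1)^2[\tau_\la(w)]^2\leq[\xi_0(w)]^2
\qquad(1<w\leq\tfrac{10}3).
\end{equation}
This range contains the whole semileptonic region. For $w>\frac{10}3$ the
inequality holds with the second term multiplied by $7/[3(w-1)]$. Integrating
over $\nu$ and using (\ref{D1}), (\ref{D3}), we get
\begin{equation}\label{bj}
K_{1/2}(w,w)+\tfrac53(w-1)^2K_{3/2}(w,w)\leq
\left(\frac2{w+1}\right)^3-[\xi(w)]^2 .
\end{equation}

The r.h.s. is controlled by the slope. By (\ref{xiint}),
$\xi_\la/\xi_0=\av{\cos\la u}$ with $|u|\leq2S|x|$, so that
$\xi_\la/\xi_0\geq1-\frac13\la^2(w-1)$. Hence
$\xi/\xi_0\geq1-(\rho^2-\frac34)(w-1)$. Since $1-r^2\leq2(1-r)$ for any real
$r$,
\begin{equation}\label{slope}
\left(\frac2{w+1}\right)^3-[\xi(w)]^2\leq
2\left(\rho^2-\tfrac34\right)(w-1)\left(\frac2{w+1}\right)^3 .
\end{equation}

From (\ref{XYSR}), $|X|\leq\|a\|\sqrt{K_{1/2}}$ and
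$|Y|\leq\|b\|\sqrt{K_{3/2}}$. We add the two, with weights $1$ and
$\sqrt{5/3}\,(w-1)$, and apply Schwarz inequality once more. With (\ref{bj})
and (\ref{slope}) this gives, for $1<w\leq\frac{10}3$,
\begin{equation}\label{nocurv}
\begin{split}
-\dA&\geq\delta_0+
\frac{\left[\,|X(w)|+\sqrt{5/3}\,(w-1)|Y(w)|\,\right]^2}
{2\left\{[2/(w+1)]^3-[\xi(w)]^2\right\}}\\
&\geq\delta_0+\left(\frac{w+1}2\right)^3
\frac{\left[\,|X(w)|+\sqrt{5/3}\,(w-1)|Y(w)|\,\right]^2}{(4\rho^2-3)(w-1)} .
\end{split}
\end{equation}
The first line uses the form factors at a single recoil. The second uses
nothing about $\xi$ but its slope.

These inequalities have the following consequences.

(i) Apply (\ref{bj}), its extension to $w>\frac{10}3$, and (\ref{slope}) to
each SR in (\ref{LSR}). If the $1/m_Q^2$ corrections remain bounded, that is,
if $\|k\|$, $\|g\|$ and $\|t\|$ do, then for every $w>1$
\begin{equation}\label{rate}
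\chi_i(w)=O\left(\sqrt{\rho^2-\tfrac34}\right)\qquad(i=1,2,3),
\end{equation}
whatever the behaviour of $\sigma^2$.

(ii) In particular,
\begin{equation}\label{vanish}
\rho^2=\tfrac34\quad\Longrightarrow\quad
\chi_1(w)=\chi_2(w)=\chi_3(w)=0\quad\hbox{for all }w .
\end{equation}
This answers the question left open in \cite{BPS}. By (\ref{bj}), it is enough
that $\xi(w)=\xi_0(w)$ at one point $w>1$. Together with the relation
$\overline\Lambda\xi=2\xi_3$ of \cite{BPS}, eq.~(\ref{vanish}) fixes all the
$B\to D^{(*)}$ form factors through order $1/m_Q$ in this limit. For example,
\begin{equation}
h_{A_1}(w)=\left(\frac2{w+1}\right)^{3/2}
\left[1+\frac{\overline\Lambda}{2m_c}\,\frac{w-1}{w+1}\right]+O(1/m_Q^2).
\end{equation}

(iii) The exponent in (\ref{rate}) cannot be improved within the SR. Let $\nu$
have weight $\omega$ at some $\la>0$ and weight $1-\omega$ at $0$. Then
\[
\rho^2-\tfrac34=\tfrac13\,\omega\la^2,\qquad
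K_{1/2}(w,w)=\omega(1-\omega)(\xi_0-\xi_\la)^2,\qquad
K_{3/2}(w,w)=\omega\,\tau_\la^2 .
\]
Sequences $k,g,t$ of fixed norm that saturate Schwarz inequality then give form
factors of order $\sqrt\omega$.

(iv) Uraltsev's BPS condition \cite{U2} removes the Lagrangian perturbation of
the pseudoscalar, $k=3g$, and hence the single combination $2\chi_1-3M$.
Relation (\ref{vanish}) covers the vector meson as well. It does not imply
$I_A=0$, because only the projections $\Pi a$ and $\Pi'b$ have to vanish. There
is thus no conflict with the sizeable inelastic contribution found near the BPS
limit in \cite{GMU}.

\section{Discussion and implications for the determination of $|V_{cb}|$.}

Determinations of $|V_{cb}|$ based on HQET \cite{fits} expand $\xi$ and the
ratios $\chi_i/\xi$ around $w=1$ and fit the coefficients. Relations
(\ref{points}), (\ref{second}), (\ref{tri}) and (\ref{nocurv}) link these shape
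parameters to the normalizations at zero recoil. They can be read in two ways.
Given the $\chi_i$, they lower the largest allowed $h_{A_1}(1)$. Given
$h_{A_1}(1)$ and $h_+(1)$, they bound $\chi_2(w)$ and $\chi_3(w)$ over the whole
physical range, with no truncated expansion.

In form, (\ref{points}) and the sums of squares of Appendix C resemble the
dispersive bounds \cite{disp}. The origin of the positivity is different, since
it comes here from the semileptonic channel and not from the crossed one.

Three limitations must be stated. First, optimality refers to the SR of
Section 2, and further dynamical input such as that of \cite{GMU} can raise the
bound. Second, the numerical gain depends on the actual $\chi_i(w)$, which are
poorly known (see Appendix C). Third, radiative corrections are not included.
Dorsten \cite{Dorsten} computed them for $H_{11}$ and $G_{00}$, and they matter
most near $\rho^2=\frac34$, where the kernels are small. They would be needed
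for the full kernels before the bounds are imposed in a precision fit. For this
reason we quote no value of $|V_{cb}|$.

\section{Conclusion.}

The elastic IW function determines the sums over the $\frac12^-$ and
$\frac32^-$ towers at any pair of recoils. As a result, the Lagrangian SR are
equivalent to the representations (\ref{Xrep}), (\ref{Yrep}), and the least
value of $-\dA$ that they allow is (\ref{main}). The bound of \cite{JLOR} is
the lowest order of an expansion of this minimum in non-negative terms.
Analogous optimal bounds hold for $h_+(1)$ and $h_1(1)$. Finally, for given
$1/m_Q^2$ corrections the slope alone bounds the $\chi_i(w)$ at every non-zero
recoil, and the three functions vanish identically when $\rho^2=\frac34$.

\section*{Appendix A. Proof of the product formulas.}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

For polynomial values of the parameters, the identity below is Bateman's product
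formula for Jacobi polynomials (see \cite{Koo}). We give a direct proof. Let
$z=(w-1)/(w+1)$, so that $1-z=2/(w+1)$ and $y^2=zz'$. Define
\begin{equation}
{\cal L}_\gamma=(w^2-1)\,\partial_w^2
+\left[\gamma(w+1)+\tfrac52(w-1)\right]\partial_w,\qquad
{\cal D}=\tfrac25(w+1)\,\partial_w^2+\partial_w .
\end{equation}
As checked in Appendix B,
$\xi_\la=F(\frac32+i\la,\frac32-i\la;\frac32;\frac{1-w}2)$. The hypergeometric
equation gives
\begin{equation}\label{ode}
{\cal L}_{3/2}\,\xi_\la=-(\la^2+\tfrac94)\,\xi_\la,\qquad
{\cal L}_{7/2}\,\eta_\la=-(\la^2+\tfrac{25}4)\,\eta_\la .
\end{equation}
Let $\phi_\la=F(\frac52+i\la,\frac52-i\la;\frac52;\frac{1-w}2)$. The
differentiation formulas for $F$ (\cite{DLMF}, \S15.5) give
\begin{equation}\label{Dxi}
\xi_\la'=-\tfrac13(\la^2+\tfrac94)\,\phi_\la,\qquad
\phi_\la+\tfrac25(w+1)\phi_\la'=-\tfrac4{25}\la^2\eta_\la,\qquad
{\cal D}\xi_\la=N_\la^2\,\eta_\la .
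\end{equation}

We first evaluate the l.h.s. of (\ref{prod}) on powers. One has
\[
\frac2{W+1}=\frac{(1-z)(1-z')}{1-2xy+y^2}.
\]
The expansion of Gegenbauer polynomials on Legendre polynomials (\cite{DLMF},
\S18.18) reads, in terms of Pochhammer symbols,
\begin{equation}
\av{P_\ell(x)\,(1-2xy+y^2)^{-\alpha}}=\sum_{j\geq0}
\frac{(\alpha)_{\ell+j}\,(\alpha-\frac12)_j}{(\frac32)_{\ell+j}\;j!}\;y^{\ell+2j}.
\end{equation}
Define a linear map $T_\gamma$ by
\begin{equation}
T_\gamma[(1-z)^\beta]=(1-z)^\beta(1-z')^\beta\sum_{j\geq0}c_j(\beta)\,(zz')^j,
\qquad c_j(\beta)=\frac{(\beta)_j(\beta-\frac32)_j}{(\gamma)_j\;j!}.
\end{equation}
Combining the cases $\ell=0,1,2$ we find, for $Z(w)=(1-z)^\alpha$,
\begin{equation}\label{powers}
\begin{split}
\av{(1-yx)\,Z(W)}&=T_{3/2}[Z],\\
\frac3q\av{(P_2-yx)\,Z(W)}&=\tfrac15\,\alpha(\alpha-\tfrac32)\,
T_{7/2}[(1-z)^{\alpha+1}]=T_{7/2}[{\cal D}Z].
\end{split}
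\end{equation}
Taking $\alpha=0,-1,-2,\dots$, the two averages equal $T_{3/2}[Z]$ and
$T_{7/2}[{\cal D}Z]$ for every polynomial $Z(w)$.

Next we show that $T_\gamma$ commutes with ${\cal L}_\gamma$ acting on $w$. For
$e=(1-z)^\beta z^j$, direct differentiation gives
\begin{equation}
\frac{{\cal L}_\gamma e}{e}=\frac{j(j+\gamma-1)}z
+(\beta+j)(\beta+j-\tfrac32)\,z+E_j,\qquad
E_j=\tfrac52j-(2j+\gamma)(\beta+j).
\end{equation}
In particular,
\[
{\cal L}_\gamma(1-z)^\beta=\beta(\beta-\tfrac32-\gamma)(1-z)^\beta
-\beta(\beta-\tfrac32)(1-z)^{\beta+1}.
\]
Put $d_{-1}=0$ and
\[
d_j=(\beta+j)(\beta+j-\tfrac32)\,c_j(\beta)=(j+1)(j+\gamma)\,c_{j+1}(\beta)
=\beta(\beta-\tfrac32)\,c_j(\beta+1).
\]
Up to the common factor $(1-z)^\beta(1-z')^\beta$, we then have
\begin{align*}
{\cal L}_\gamma T_\gamma[(1-z)^\beta]&\;\to\;
\sum_j(zz')^j\left[d_j(z+z')+E_jc_j\right],\\
T_\gamma[{\cal L}_\gamma(1-z)^\beta]&\;\to\;
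\sum_j(zz')^j\left[d_j(z+z')+\beta(\beta-\tfrac32-\gamma)c_j-d_j-d_{j-1}\right].
\end{align*}
The two agree, because
$E_j=\beta(\beta-\frac32-\gamma)-(\beta+j)(\beta+j-\frac32)-j(j+\gamma-1)$.

Now let $Z$ be a polynomial eigenfunction of ${\cal L}_\gamma$ with $Z(1)=1$.
Then $T_\gamma[Z]$ solves the same differential equation in $w$, is regular at
$w=1$, and equals $Z(w')$ there. Hence $T_\gamma[Z]=Z(w)Z(w')$. With
(\ref{ode}), (\ref{Dxi}) and (\ref{powers}), this proves (\ref{prod}) for
$\la^2=-(m+\frac32)^2$, $m=1,2,\dots$, where $\xi_\la$ and $\eta_\la$ are
polynomials.

For general $\la$, both sides of (\ref{prod}) are analytic in $w,w'\geq1$.
Indeed, the average over $x$ leaves only integer powers of $q$, and the second
average is divisible by $q$. The Taylor coefficients of both sides at $w=w'=1$
are polynomials in $\la^2$. They agree at infinitely many values, hence
identically. This completes the proof.

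\section*{Appendix B. Integral forms, completeness and proof of (\ref{bessel}).}
\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}

Start from the hypergeometric forms of $\xi_\la$, $\phi_\la$ and $\eta_\la$. The
differentiation formulas for $F$, together with
$F(\frac12+i\la,\frac12-i\la;\frac12;-S^2)=\cos\la\theta/C$, give
\begin{equation}\label{chain}
\begin{gathered}
\frac{d}{d\theta}[SC^3\xi_\la]=\tfrac12\,C\cos\la\theta,\qquad
\frac{d}{d\theta}[S^3C^5\phi_\la]=\tfrac32\,S^2C^4\xi_\la,\\
\frac{d}{d\theta}[S^5\eta_\la]=\tfrac52\,S^4C\,\phi_\la .
\end{gathered}
\end{equation}
With $c=\cosh(u/2)$ and $Q(u)=2C^3-3C^2c+c^3$, these integrate to
\begin{equation}
\begin{gathered}
\xi_\la=\frac1{2SC^3}\int_0^\theta c\,\cos\la u\;du,\qquad
\phi_\la=\frac3{4S^3C^5}\int_0^\theta c\,(C^2-c^2)\cos\la u\;du,\\
\eta_\la=\frac5{4S^5C^3}\int_0^\theta Q(u)\cos\la u\;du ,
\end{gathered}
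\end{equation}
as one verifies by differentiation. The first integral is the elementary
function in (\ref{rep}), which identifies the two forms of $\xi_\la$.

Change variable to $x$ through $\sinh(u/2)=Sx$. Then
\begin{equation}\label{xiint}
C^3\xi_\la=\av{\cos\la u},
\end{equation}
so that $|\xi_\la|\leq\xi_0\leq1$. Moreover $Q'(u)=\frac32S^3x(x^2-1)$, and $Q$
and $Q'$ vanish at $u=\pm\theta$. One and two integrations by parts give
\begin{equation}
\la\,\eta_\la=\frac{15}{4SC^3}\av{\frac{x(1-x^2)}c\,\sin\la u},\qquad
\la^2\eta_\la=-\frac{15}{4S^2C^3}\av{P_2(x)\cos\la u}.
\end{equation}
Inserting these in (\ref{taula}), with $w-1=2S^2$, we obtain
\begin{equation}\label{tauint}
\tfrac53(w-1)^2C^6\tau_\la^2=5\av{P_2\cos\la u}^2
+\tfrac{45}4S^2\av{\frac{x(1-x^2)}c\,\sin\la u}^2 .
\end{equation}

{\it Proof of (\ref{bessel}).} Bessel inequality gives
$\av{\cos\la u}^2+5\av{P_2\cos\la u}^2\leq\av{\cos^2\la u}$. Since $c\geq1$ and
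$\av{x^2(1-x^2)^2}=\frac8{105}$, Schwarz inequality bounds the last term of
(\ref{tauint}) by $\frac37(w-1)\av{\sin^2\la u}$. For $w\leq\frac{10}3$ the sum
of the two bounds is at most 1, which is (\ref{bessel}). For larger $w$,
multiply (\ref{tauint}) by $7/[3(w-1)]<1$ before adding.

{\it Inversion and completeness.} By (\ref{xiint}), (\ref{tauint}),
(\ref{chain}) and (\ref{Dxi}), the functions $\xi_\la$, $\tau_\la$ and their
first derivatives are bounded uniformly in $\la$ on compact subsets of $w>1$.
We may thus differentiate (\ref{rep}), (\ref{Xrep}) and (\ref{Yrep}) under the
integral. The first relation in (\ref{chain}) says that
$\widehat\xi_\la=\cos\la\theta$, and gives the first two formulas of
(\ref{inv}). The last relation in (\ref{chain}), with (\ref{Dxi}), says that
\begin{equation}
\tau_\la+\tfrac25(w-1)\,\tau_\la'=N_\la\phi_\la
=-\frac{2\sqrt3}5\,\frac{\la}{\sqrt{\la^2+9/4}}\;\xi_\la' .
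\end{equation}
Since $|\xi_\la|\leq\xi_0\to0$ for $w\to\infty$, we get
$R=\int\la\,(\la^2+\frac94)^{-1/2}\,h\,\xi_\la\,d\nu$, and hence the third
formula of (\ref{inv}).

These computations hold for arbitrary $f,h\in L^2(\nu)$. A finite signed measure
on $\la\geq0$ is determined by its cosine transform. Therefore a function $f$
orthogonal to all the $\xi_\la(w)$ vanishes, and a function $h$ orthogonal to all
the $\tau_\la(w)$ vanishes for $\la>0$. This is the completeness used in
Section 4. The passage from a positive kernel to a minimal norm made there is the
standard one for reproducing kernels \cite{Aron}.

\section*{Appendix C. The dipole IW function.}
\setcounter{equation}{0}
\renewcommand{\theequation}{C.\arabic{equation}}

The numerical examples of \cite{JLOR} use $\xi=(1-z)^\alpha$ with
$\alpha=2\rho^2>\frac32$, which is admissible by \cite{LOR2}. In this case
(\ref{powers}) shows that both kernels are diagonal in powers of $z$. Expand
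\begin{equation}
\frac{X(w)}{\xi(w)}=\sum_{j\geq1}X_j\,z^j,\qquad
\frac{w+1}2\,\frac{Y(w)}{\xi(w)}=\sum_{j\geq0}Y_j\,z^j .
\end{equation}
The $X_j$ and $Y_j$ are triangular combinations of the derivatives at $w=1$, and
their Gram matrices are diagonal. The series (\ref{second}) can then be written
to all orders:
\begin{equation}\label{dipole}
-\dA\geq\delta_0
+\frac12\sum_{j\geq1}\frac{j!\,(\frac32)_j}{(\alpha)_j(\alpha-\frac32)_j}\,X_j^2
+\frac5{\alpha(2\alpha-3)}\sum_{j\geq0}
\frac{j!\,(\frac72)_j}{(\alpha+1)_j(\alpha-\frac12)_j}\,Y_j^2 .
\end{equation}
The bound (\ref{old}) keeps $X_1$ and $Y_0$ only. For $\rho^2=1$,
\begin{equation}
-\dA\geq\delta_0+\frac12\sum_{j\geq1}\frac{2j+1}{j+1}\,X_j^2
+\frac13\sum_{j\geq0}\frac{(2j+3)(2j+5)}{(j+1)(j+2)}\,Y_j^2 .
\end{equation}

As an illustration, suppose that $\chi_1/\xi$ and $\chi_3/\xi$ are linear in
$w-1$ and that $\chi_2/\xi$ is constant, to the order needed for the first $N$
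terms of each series. Then $X_j=2X'(1)$ and $Y_j=Y(1)$ in those terms. The
inelastic contributions in (\ref{old}) are multiplied by the factors of Table 1.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $N=1$ (ref.~\cite{JLOR}) & $N=2$ & $N=3$ & $N\to\infty$\\
\hline
$1/2^-$ tower & 1 & $19/9$ & $59/18$ & $\infty$\\
\hline
$3/2^-$ tower & 1 & $16/9$ & $223/90$ & $\infty$\\
\hline
\end{tabular}
\end{center}
\noindent{\bf Table 1.} Gain over (\ref{old}) for the dipole with $\rho^2=1$ and
the shapes described in the text.
\vskip 4truemm

The same factors apply to the bounds of Section 6. Take the first parameter set
of \cite{JLOR}, namely $\chi_1'(1)=0.15\,\overline\Lambda$,
$\chi_2(1)=-0.05\,\overline\Lambda$, $\chi_3'(1)=0.01\,\overline\Lambda$,
$\overline\Lambda=0.5$~GeV, $m_c=1.25$~GeV and $m_b=4.75$~GeV. Going from $N=1$
to $N=2$ raises the inelastic term of (\ref{l1}) from $0.29$ to $0.61$~GeV$^2$.
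The inelastic term of $-\dA$ goes only from $0.003$ to $0.005$, because $X'(1)$
almost cancels for these values.

For general $\alpha$, the weights in (\ref{dipole}) behave as $j^{4-2\alpha}$ at
large $j$. If the linear and constant shapes are taken to be exact and non-zero,
both series diverge for $\frac34<\rho^2\leq\frac54$. Such shapes satisfy
(\ref{old}) with a finite correction, but they are excluded by (\ref{main}).

\begin{thebibliography}{99}

\bibitem{U1} N. Uraltsev, Phys. Lett. B {\bf 501} (2001) 86.

\bibitem{LOR1} A. Le Yaouanc, L. Oliver and J.-C. Raynal, {\it Bounds on the
derivatives of the Isgur-Wise function from sum rules in the heavy quark limit
of QCD}, hep-ph/0210231; {\it Lower bounds on the curvature of the Isgur-Wise
function}, hep-ph/0307197.

\bibitem{JLOR} F. Jugeau, A. Le Yaouanc, L. Oliver and J.-C. Raynal, {\it
Lagrangian perturbations at order $1/m_Q$ and the non-forward amplitude in Heavy
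Quark Effective Theory}, hep-ph/0510178.

\bibitem{BPS} F. Jugeau, A. Le Yaouanc, L. Oliver and J.-C. Raynal, {\it
Explicit form of the Isgur-Wise function in the BPS limit}, hep-ph/0604059.

\bibitem{LOR2} A. Le Yaouanc, L. Oliver and J.-C. Raynal, {\it Isgur-Wise
functions and unitary representations of the Lorentz group}, arXiv:0904.1942
(baryon case) and arXiv:1407.1001 (meson case).

\bibitem{GMU} P. Gambino, T. Mannel and N. Uraltsev, {\it $B\to D^*$ at zero
recoil revisited}, arXiv:1004.2859; see also arXiv:1206.2296.

\bibitem{Luke} M. Luke, Phys. Lett. B {\bf 252} (1990) 447.

\bibitem{BSUV} M. Shifman, N. Uraltsev and A. Vainshtein, Phys. Rev. D {\bf 51}
(1995) 2217; I. Bigi, M. Shifman, N. Uraltsev and A. Vainshtein, Phys. Rev. D
{\bf 52} (1995) 196.

\bibitem{LLSW} A. Leibovich, Z. Ligeti, I. Stewart and M. Wise, Phys. Rev. D
{\bf 57} (1998) 308.

\bibitem{moments} E. Lukacs, {\it Characteristic Functions}, 2nd ed. (Griffin,
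1970); N. I. Akhiezer, {\it The Classical Moment Problem} (Oliver and Boyd,
1965).

\bibitem{FN} A. Falk and M. Neubert, Phys. Rev. D {\bf 47} (1993) 2965.

\bibitem{fits} F. Bernlochner, Z. Ligeti, M. Papucci and D. Robinson,
arXiv:1703.05330; W.-S. Fang, S. Iguro, X.-Q. Li, R. Sain, R. Watanabe and
B.-L. Zhang, arXiv:2606.17138.

\bibitem{U2} N. Uraltsev, Phys. Lett. B {\bf 585} (2004) 253.

\bibitem{disp} L. Lellouch, Nucl. Phys. B {\bf 479} (1996) 353; C. G. Boyd,
B. Grinstein and R. F. Lebed, Phys. Rev. D {\bf 56} (1997) 6895.

\bibitem{Dorsten} M. Dorsten, {\it Perturbative corrections to curvature sum
rules}, hep-ph/0310025.

\bibitem{Koo} T. Koornwinder, SIAM J. Math. Anal. {\bf 5} (1974) 125.

\bibitem{DLMF} F. W. J. Olver et al. (eds.), {\it NIST Handbook of Mathematical
Functions} (Cambridge University Press, 2010).

\bibitem{Aron} N. Aronszajn, Trans. Amer. Math. Soc. {\bf 68} (1950) 337.

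\end{thebibliography}

\end{document}
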